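\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\ov}{\overline}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ini}{\operatorname{in}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Finite maps and the CR Hopf lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all dimensions and signatures for which every finite holomorphic map between Levi-nondegenerate real hypersurfaces is CR transversal. A non-transversal finite map from signature $\ell$ in $\C^n$ to signature $\nu$ in $\C^N$ exists if and only if $\nu>\ell$ and $N\ge 2\nu+\binom{n-\nu+1}{2}$. In particular the Baouendi--Huang conjecture, which is false for general maps, holds for finite maps in every codimension. For an arbitrary smooth source and a Levi-nondegenerate target, we prove transversality of finite maps in the optimal range $N\le 2n-2$, closing a gap left by Ebenfelt and Son.
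\end{abstract}

\section{Introduction}

Let $F$ be a holomorphic map sending a real hypersurface $M\subset\C^n$ into a real hypersurface $M'\subset\C^N$. When both are strongly pseudoconvex and $F$ is not constant, the Hopf lemma shows that $F$ is transversal to $M'$. This fact, and its extension by Forn\ae ss \cite{Fo} to weakly pseudoconvex domains, is the starting point of many regularity and rigidity theorems. For $N=n$, convexity can be replaced by finiteness of the map. Baouendi--Rothschild \cite{BR} and Ebenfelt--Rothschild \cite{ER} showed that finite maps between hypersurfaces of finite type are transversal, and Ebenfelt--Son \cite{ES1} later did the same for maps of full generic rank.

For $N>n$ the situation is different. Baouendi--Ebenfelt--Rothschild \cite{BER2} found sharp conditions for transversality at a generic point, but they also showed that an embedding of one hyperquadric into another can fail to be transversal at some points. Two kinds of hypotheses have been used to obtain transversality at every point. The first is small codimension. For a finite type source and a Levi-nondegenerate target, Ebenfelt--Son \cite{ES2} proved that finite maps are transversal if $N\le 2n-4$, while there are counterexamples for $N\ge 2n-1$. The second is equality of the signatures of the Levi forms. Baouendi--Huang \cite{BH} proved a Hopf lemma for maps between hyperquadrics of the same signature, in any codimension, and conjectured it for all Levi-nondegenerate hypersurfaces. Hyperquadric targets were studied by Huang--Zhang \cite{HZ}, Huang--Zhu \cite{HZhu} and Huang--Zhang--Zhu \cite{HZZ}. The last paper also shows that the conjecture is false for general targets.

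These results leave a basic question open: in which dimensions and signatures does the Hopf lemma for finite maps survive? In this paper we answer it completely for Levi-nondegenerate hypersurfaces. We also show that the Baouendi--Huang conjecture can fail only when the map collapses a complex variety of more than half the dimension of the source. Our method is the one that Huang and Yin \cite{HY} developed for the Bloom conjecture: truncate with respect to a weight system, locate a homogeneous variety in the truncated model, and rule it out by positivity.

\section{Statement of the main theorem}

Let $M\subset\C^n$, $n\ge2$, and $M'\subset\C^N$ be smooth real hypersurfaces through the origins, with defining functions $\rho$ and $\rho'$. Let $F:(\C^n,0)\to(\C^N,0)$ send $M$ into $M'$, so that
\begin{equation}\label{basic}
\rho'(F,\ov F)=a\rho
\end{equation}
for some real $a$. We allow $F$ to be a formal power series map, with (\ref{basic}) read as an identity of Taylor series. This covers holomorphic maps and the Taylor series of smooth CR maps (see \cite{BER1}). We use three notions.

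\medskip
\noindent (i) {\it Transversality.} The map $F$ is {\it CR transversal} at $0$ if $a(0)\ne0$. It is {\it transversally flat} if $\rho'(F(Z),0)\equiv0$, that is, if it takes its values in the formal Segre variety of $M'$ at $0$.

\medskip
\noindent (ii) {\it The ideal of the map.} Let $\fa\subset\C[[Z]]$ be the ideal generated by the components of $F$. The map is {\it finite} if $\fa$ has finite codimension. For holomorphic $F$, the Krull dimension of $\C[[Z]]/\fa$ is the dimension of $F^{-1}(0)$ at $0$.

\medskip
\noindent (iii) {\it The signature.} Let $e_+,e_-,e_0$ be the numbers of positive, negative and zero eigenvalues of the Levi form of $M'$ at $0$. We put
$$\nu=\min(e_+,e_-)+e_0.$$
If $e_0=0$, this is the {\it signature} of $M'$. When $M$ is Levi-nondegenerate, its signature is denoted by $\ell$; thus $2\ell\le n-1$.

\medskip
The conjecture mentioned above is the following.

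\begin{conj}[Baouendi--Huang \cite{BH}]\label{conj}
Let $M$ and $M'$ be real analytic and Levi-nondegenerate, of the same signature $\ell>0$, and let $F$ be holomorphic. Then $F$ is a local CR embedding, unless it sends a full neighborhood of $0$ into $M'$.
\end{conj}

The next two examples show how transversality can fail. In both, $M$ is the hyperquadric of signature $\ell$ defined by
$$\rho=2\re w+[x,x]+|y|^2,\qquad (x,y,w)\in\C^n,$$
where $[\cdot,\cdot]$ is a nondegenerate Hermitian form with $\ell$ negative eigenvalues.

\begin{example}\label{exA}\rm
Let $\max(\ell,1)\le\nu\le n-1$ and $x\in\C^\nu$. Put
$$\rho'=2\re w'+2\re(\xi\cdot\ov{x'})+|\eta|^2+|x'|^2[x',x'],\qquad
(x',\xi,\eta,w')=F=(x,\,wx,\,x\otimes y,\,0).$$
Then $M'$ has signature $\nu$ and $\rho'\circ F=|x|^2\rho$. The map is transversally flat, and $\fa=(x)$ needs exactly $\nu$ generators. For $\nu=\ell$ this contradicts Conjecture \ref{conj}, whose failure is due to \cite{HZZ}.
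\end{example}

\begin{example}\label{exB}\rm
Let $\ell<\nu\le n-1$, $x\in\C^{\nu-1}$ and $y\in\C^{n-\nu}$. Let $\eta(y)$ consist of the $\binom{n-\nu+1}{2}$ quadratic monomials in $y$, scaled so that $|\eta(y)|^2=|y|^4$. Put
\begin{gather*}
\rho'=2\re w'+|\eta|^2-2|\sigma|^2-4\re[\xi,x']-[x',x']^2,\\
(x',\xi,\eta,\sigma,w')=F=(x,\,wx,\,\eta(y),\,w,\,-w^2).
\end{gather*}
Then $M'$ has signature $\nu$, $N=2\nu+\binom{n-\nu+1}{2}$, and
$$\rho'\circ F=|y|^4-(2\re w+[x,x])^2=\big(|y|^2-2\re w-[x,x]\big)\rho.$$
Thus $F$ is finite and is not transversal at $0$.
\end{example}

Our main theorem says that these examples are extremal. We set $\binom m2=0$ for all integers $m<2$.

\begin{thm}\label{main}
Let $M\subset\C^n$ be Levi-nondegenerate of signature $\ell$, and let $M'\subset\C^N$ be any smooth real hypersurface. Suppose that $F$ sends $M$ into $M'$ and is not CR transversal at $0$.
\begin{enumerate}
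\item[(A)] If $F$ is transversally flat, then $\fa$ is generated by at most $\nu$ elements.
\item[(B)] If $F$ is not transversally flat, then $F$ is finite,
\begin{equation}\label{bound}
\nu>\ell\qquad\text{and}\qquad N+e_0\ge 2\nu+\binom{n-\nu+1}{2}.
\end{equation}
\end{enumerate}
\end{thm}

This answers the question of \S1.

\begin{thm}\label{class}
Let $n\ge2$, $0\le2\ell\le n-1$ and $0\le2\nu\le N-1$. The following are equivalent.
\begin{enumerate}
\item[(1)] Every finite holomorphic map from a Levi-nondegenerate hypersurface of signature $\ell$ in $\C^n$ into one of signature $\nu$ in $\C^N$ is CR transversal at every point.
\item[(2)] Either $\nu\le\ell$ or $N<2\nu+\binom{n-\nu+1}{2}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{same}
Let $M$ and $M'$ be smooth and Levi-nondegenerate of the same signature $\ell$, and let $F$ be holomorphic. Then either $F$ is a CR transversal embedding near $0$, or $\dim_0F^{-1}(0)\ge n-\ell$. In particular, Conjecture \ref{conj} holds for finite maps in every codimension.
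\end{cor}

The bound $n-\ell$ is attained in Example \ref{exA}. For Levi-degenerate sources we do not have a full classification, but we prove two sufficient conditions.

\begin{thm}\label{degen}
Let $M\subset\C^n$ and $M'\subset\C^N$ be any smooth real hypersurfaces, and let $F$ be a finite holomorphic map sending $M$ into $M'$. Then $F$ is CR transversal at $0$ in each of the following cases.
\begin{enumerate}
\item[(1)] $\nu\le n-2$, and there are complex submanifolds $\Pi_+,\Pi_-$ through $0$, of dimension $\nu+1$ and transversal to $M$, such that the Levi form of $\pm\rho|_{\Pi_\pm}$ is nonnegative along $M\cap\Pi_\pm$.
\item[(2)] $N+e_0\le 2n-2$.
\end{enumerate}
\end{thm}

Case (1) applies, for instance, to $\rho=2\re w+\varphi(x)-\psi(y)$, where $x,y\in\C^\nu$, $\nu\ge1$, and $\varphi,\psi$ are smooth plurisubharmonic functions. Case (2) is optimal by Example \ref{exB} with $\nu=n-1$, and already by the examples in \cite{BER2,ES2}.

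We now describe the proof of Theorem \ref{main}. In \cite{HY}, a weighted truncation produces an integral manifold in a homogeneous model, and plurisubharmonicity shows that no such manifold exists. In our setting a direct truncation of (\ref{basic}) is not enough, because its lowest terms may come from the higher order terms of $M'$, about which we know nothing. We therefore first discard the part of $a$ that lies in both an enlargement of $\fa$ and its conjugate. This part does not affect the Levi form of $M'$ on the generators of the ideal. The remainder can be truncated, and it gives an explicit Chebyshev identity on a weighted cone. The cone takes the place of the integral manifold of \cite{HY}. On a subcone the truncated function is plurisubharmonic, and this forces $\nu>\ell$. In \S3 we normalize the map. In \S4 we prove Theorem \ref{main} from Theorem \ref{tech}, which is established in \S5. Theorem \ref{degen} is proved in \S6, where truncation is combined with a Hopf lemma on analytic discs.

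We close this section with some further credits. Part (A) is close in spirit to the theorems of Cima--Suffridge \cite{CS} and Chiappari \cite{Ch} on meromorphic maps into spheres. For hyperquadric targets and $N\le 2n-2$, Huang--Zhu \cite{HZhu} showed that non-transversal maps are transversally flat; part (B) extends this to all Levi-nondegenerate targets, with the sharp bound for each signature. Weighted rescaling is also used in \cite{HZ,HZZ}. The relation between $\fa$ and Segre varieties behind Lemma \ref{power} goes back to \cite{BR}, and the proof of Theorem \ref{degen}(2) refines the rank arguments of \cite{BER2,ES2}.

\section{Normalization of the map}

We write $\zeta$ in place of $\ov Z$. Let $R=\C[[Z]]$, with maximal ideal $\fm$, and let $S=\C[[Z,\zeta]]=R[[\zeta]]$. For $\varphi\in R$, the series $\ov\varphi\in\C[[\zeta]]$ has the conjugate coefficients. If $I\subset R$ is an ideal, then $IS$ consists of the series in $\zeta$ with all coefficients in $I$.

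After a formal change of coordinates, we may take $w=\rho(Z,0)$ as the last coordinate. Write $Z=(z,w)$ and $\zeta=(\chi,\tau)$. Since $\rho$ is real,
\begin{equation}\label{rho}
\rho=w+\tau+\sum_{i,j\le n}r_{ij}(Z,\zeta)Z_i\zeta_j .
\end{equation}
The Levi form of $M$ at $0$ is $h(z,\chi)=\sum_{i,j<n}r_{ij}(0)z_i\chi_j$. We normalize $\rho'$ in the same way and write $F=(f,g)$. Then (\ref{basic}) becomes
\begin{equation}\label{u}
u:=g+\ov g+\sum_{i,j\le N}r'_{ij}(F,\ov F)F_i\ov{F_j}=a\rho .
\end{equation}
Let $H$ be the Hermitian form on $\C^{N-1}$ with matrix $(r'_{ij}(0))_{i,j<N}$. We choose the sign of $\rho'$ so that $e_-\le e_+$. Then
\begin{equation}\label{nonpos}
\text{every subspace on which $H\le0$ has dimension at most $\nu$.}
\end{equation}
Setting $\zeta=0$ in (\ref{u}) gives $g=a(Z,0)w$. Hence $F$ is transversal exactly when $g_w(0)\neq0$, and transversally flat exactly when $g\equiv0$.

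Let $\lambda,\mu:R\to\C$ be linear functionals. Applying $\lambda$ to each coefficient gives a $\C[[\zeta]]$-linear map $\lambda:S\to\C[[\zeta]]$. Define $\ov\mu(\ov\varphi)=\ov{\mu(\varphi)}$, and put
$$\langle v\rangle_{\lambda\mu}=\ov\mu\big(\lambda(v)\big),\qquad v\in S.$$
We write $\lambda f\in\C^{N-1}$ for the vector with components $\lambda(f_j)$.

\begin{lem}\label{pair}
Let $I$ be an ideal with $\fa\subset I\subset\fm$. Suppose that $\lambda$ and $\mu$ vanish on $\fm I$ and at $g$. Then
$$\langle u\rangle_{\lambda\mu}=H(\lambda f,\mu f),\qquad\text{and}\qquad
\langle b\rho\rangle_{\lambda\mu}=0\ \text{ for all }b\in IS\cap\ov IS.$$
\end{lem}

\begin{proof}
For $\varphi\in I$ and $v\in S$ we have $\lambda(\varphi v)=\lambda(\varphi)v(0,\zeta)$. So for $\varphi,\psi\in I$,
$$\langle v\varphi\ov\psi\rangle_{\lambda\mu}=v(0)\lambda(\varphi)\ov{\mu(\psi)}.$$
The first formula follows from (\ref{u}). Since $b\in IS$, we have $\lambda(b\rho)=\lambda(b)\rho(0,\zeta)=\tau\lambda(b)$. Since $b\in\ov IS$, we have $\lambda(b)\in\ov I$. Hence $\ov\mu$ vanishes at $\tau\lambda(b)$.
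\end{proof}

\begin{lem}\label{power}
Suppose that $h$ is nondegenerate and $g\not\equiv0$. Write $g=w^kg_1$ with $k\ge1$ and $g_1(z,0)\not\equiv0$. Then $\fm^k\subset\fa$.
\end{lem}

\begin{proof}
Solve $\rho=0$ for $\tau=\Theta(Z,\chi)$. By (\ref{rho}), $\Theta(0,\chi)=0$. Substituting into (\ref{u}) gives
$$\Theta^k\,\ov{g_1}(\chi,\Theta)\in\fa[[\chi]].$$
Modulo $\fm$, the second factor is $\ov{g_1}(\chi,0)\ne0$. It is therefore not a zero divisor in $(R/\fa)[[\chi]]$. Indeed, the filtration of this ring by powers of $\fm$ is separated, and its successive quotients are free modules over the domain $\C[[\chi]]$. Thus $\Theta^k\in\fa[[\chi]]$.

Let $\sum_i\theta_i(\chi)Z_i$ be the part of $\Theta$ that is linear in $Z$. By (\ref{rho}),
$$\theta_n=-1+O(\chi),\qquad \theta_i=-\sum_{j<n}r_{ij}(0)\chi_j+O(\chi^2)\quad(i<n).$$
Since $h$ is nondegenerate, the ratios $\theta_i/\theta_n$ with $i<n$ form a coordinate system. Hence the monomials $\theta^\alpha$, $|\alpha|=k$, are linearly independent over $\C$. It follows that the coefficients of $(\sum\theta_iZ_i)^k$, as a series in $\chi$, span all forms of degree $k$ in $Z$. So $\fm^k\subset\fa+\fm^{k+1}$, and Nakayama's lemma applies.
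\end{proof}

Finally, we give $z$ and $\chi$ weight $1$, and $w$ and $\tau$ weight $2$. The weight of a series is the lowest weight of its terms. Let $\fm_j\subset R$ be the ideal of series of weight at least $j$. The lowest part of $\rho$ is
$$Q=w+\tau+h(z,\chi).$$
For an ideal $I\subset R$, let $\ini(I)\subset\C[Z]$ be the ideal spanned by the lowest parts of the elements of $I$. We shall use the following immediate fact.
\begin{itemize}
\item[$(*)$] If $v\in IS$ has weight at least $j$, then its part of weight $j$, regarded as a polynomial in $\zeta$, has all its coefficients in $\ini(I)$.
\end{itemize}
A {\it weighted cone} is a nonempty algebraic subset of $\C^n$ that is invariant under $t\cdot(z,w)=(tz,t^2w)$, $t\in\C$. Its irreducible components are again weighted cones.

\section{Proof of Theorem \ref{main}}

In this section we prove Theorem \ref{main}, using Theorem \ref{tech} of the next section. Let $T_k$ be the Chebyshev polynomial, so that $\sigma^k+\sigma^{-k}=2T_k\big(\frac12(\sigma+\sigma^{-1})\big)$. For real $\delta$ and $m>0$, put
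$$D_k(\delta,m)=2m^kT_k\Big(\frac{\delta}{2m}\Big),\qquad D_k(\delta,0)=\delta^k .$$
We abbreviate $h(z,\ov z)$ to $h(z)$.

\begin{proof}[Proof of (A)]
Here $g\equiv0$, so $a\rho\in\fa S$. The series $(Z,\chi,\rho)$ form a coordinate system. Thus $S=R[[\chi,\rho]]$, and $\fa S$ consists of the series in $(\chi,\rho)$ with coefficients in $\fa$. It follows that $a\in\fa S$. In the same way, $a\in\ov\fa S$.

By Lemma \ref{pair}, $H(\lambda f,\mu f)=0$ for all $\lambda,\mu$ vanishing on $\fm\fa$. The $f_j$ span $\fa/\fm\fa$, so the vectors $\lambda f$ form a subspace of dimension $\dim\fa/\fm\fa$. By (\ref{nonpos}), this dimension is at most $\nu$. Nakayama's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of (B)]
By Lemma \ref{power}, $F$ is finite. If $\nu\ge n-1$, then (\ref{bound}) holds because $\ell<n-1$ and $N+e_0\ge2\nu+1$. So we assume $\nu\le n-2$.

Write $g=w^kg_1$ as in Lemma \ref{power} and put $c=g_1(0)$. Then $g$ has weight at least $2k$, and its part of weight $2k$ is $cw^k$. Since $F$ is not transversal, $c=0$ if $k=1$. Put
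$$I=\fa+\fm_k,$$
and let $\Lambda$ be the space of linear functionals on $R$ that vanish on $\fm I+\fm_{k+1}$. They all vanish at $g$, so Lemma \ref{pair} applies to them.

\medskip
{\bf Step I. The truncation.} We claim that
\begin{equation}\label{split}
a=a^\flat+b,\qquad b\in IS\cap\ov IS,\qquad a^\flat\text{ has weight at least }2k-2.
\end{equation}
Choose a graded complement $E$ of $\ini(I)$ in $\C[Z]$. Since $I\supset\fm_k$, the space $E$ is finite dimensional and $R=I\oplus E$. The projection $\pi:R\to E$ does not lower weights, because $\ini(I)\cap E=0$. Let $\pi$ act on $S$ in the variable $Z$, and let its conjugate $\ov\pi$ act in the variable $\zeta$. These are commuting projections, with kernels $IS$ and $\ov IS$.

By (\ref{u}), $(\pi a)\rho-\ov g\in IS$. Suppose that the lowest part $a_*$ of $\pi a$ had weight less than $2k-2$. Then $(*)$ would give $a_*Q\in\ini(I)[\zeta]$. Since $Q$ is monic in $\tau$, we would have $a_*\in\ini(I)[\zeta]$. This is impossible, as $a_*$ is nonzero and has its coefficients in $E$. So $\pi a$ has weight at least $2k-2$, and so does $\ov\pi a$. Now (\ref{split}) holds with
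$$b=(1-\pi)(1-\ov\pi)a,\qquad a^\flat=\pi a+\ov\pi a-\pi\ov\pi a .$$

Put $v=u-g-\ov g-b\rho$. Then $v\in IS\cap\ov IS$ and $a^\flat\rho=g+\ov g+v$. In particular, $v$ has weight at least $2k$. Taking the parts of weight $2k$, we obtain the truncated identity
\begin{equation}\label{model}
a^0Q=cw^k+\ov c\,\tau^k+\sum_{i=0}^{2k}v_i(Z,\zeta).
\end{equation}
Here $a^0$ is a polynomial, and $v_i$ is the part of $v$ of weight $i$ in $Z$ and weight $2k-i$ in $\zeta$. A functional in $\Lambda$ vanishes on all terms of weight greater than $k$. So Lemma \ref{pair} gives
\begin{equation}\label{levi}
H(\lambda f,\mu f)=\langle v\rangle_{\lambda\mu}=\langle v_k\rangle_{\lambda\mu},\qquad\lambda,\mu\in\Lambda .
\end{equation}

\medskip
{\bf Step II. The cone.} Choose $b_1,\dots,b_s\in I$ whose classes form a basis of $I/(\fm I+\fm_k)$, and let $J=(b_1,\dots,b_s)$. By Nakayama's lemma, $I=J+\fm_k$. Hence $\ini(I)$ and $\ini(J)$ agree in weights less than $k$. The zero set of $\ini(J)$ has dimension $\dim R/J\ge n-s$. Let $X$ be one of its irreducible components of maximal dimension.

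Write
$$f\equiv\sum_{i=1}^s b_i\,\xi_i+\varphi\pmod{\fm I},$$
where $\xi_i\in\C^{N-1}$ and $\varphi$ has its components in $\fm_k$. Let $\Phi:\C^n\to\C^{N-1}$ be the part of $\varphi$ of weight $k$, and let $K$ be the span of the $\xi_i$. We use two kinds of functionals in $\Lambda$.

First, let $\lambda^i$ vanish on $\fm I+\fm_k$ and satisfy $\lambda^i(b_j)=\delta_{ij}$. Then $\lambda^if=\xi_i$. If a combination of the $\lambda^i$ vanishes at all the $f_j$, then it vanishes on $I$ and is the trivial combination. Thus $\dim K=s$.

Second, fix $x\in X$ and send $\psi\in\fm_k$ to the value at $x$ of its part of weight $k$. This functional vanishes on $\fm_k\cap\fm I$, because $\fm I\subset J+\fm_{k+1}$ and $\ini(J)$ vanishes at $x$. So it extends to some $\lambda_x\in\Lambda$ with $\lambda_x(b_i)=0$ for all $i$. Then $\lambda_xf=\Phi(x)$.

Since the $\lambda^i$ vanish on $\fm_k$, (\ref{levi}) gives
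\begin{equation}\label{pa}
H(K,K)=0,\qquad H(K,\Phi(x))=0\quad(x\in X).
\end{equation}
It also gives $H(\Phi(x),\Phi(x))=v_k(x,\ov x)$ for $x\in X$.

By Lemma \ref{power}, each monomial $z^\alpha$ with $|\alpha|=k$ is congruent modulo $\fm\fa$ to a constant linear combination of the $F_j$. So there is a linear form $L_\alpha$ on $\C^{N-1}$ with $\lambda(z^\alpha)=L_\alpha(\lambda f)$ for all $\lambda\in\Lambda$. Taking $\lambda=\lambda^i$ and $\lambda=\lambda_x$, we find that the linear map $L=(L_\alpha)_{|\alpha|=k}$ satisfies
\begin{equation}\label{pb}
L(K)=0,\qquad L(\Phi(x))=(z^\alpha)_{|\alpha|=k}\quad(x=(z,w)\in X).
\end{equation}

\medskip
{\bf Step III. The identity on the cone.} Put $\gamma=(-1)^{k+1}\re c$. We claim that
\begin{equation}\label{pc}
H(\Phi(x),\Phi(x))=\gamma\,D_k\big(h(z),|w|\big)\qquad(x=(z,w)\in X).
\end{equation}
Fix $x\in X$, and denote the real number on the left by $\beta=v_k(x,\ov x)$. By $(*)$ and its conjugate,
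$$v_i(x,\cdot)\equiv0\quad(i<k),\qquad v_i(\cdot,\ov x)\equiv0\quad(i>k).$$

Suppose that $w\neq0$. Put $Z=t\cdot x$ and $\zeta=\ov x$ in (\ref{model}). We see that $cw^kt^{2k}+\beta t^k+\ov c\,\ov w^k$ vanishes at each root of $wt^2+h(z)t+\ov w$. In terms of $\sigma=tw/|w|$, this says that
$$\beta=-|w|^k\big(c\sigma^k+\ov c\,\sigma^{-k}\big)\qquad\text{whenever}\qquad \sigma+\sigma^{-1}=-h(z)/|w| .$$
Averaging over $\sigma$ and $\sigma^{-1}$ gives (\ref{pc}).

Suppose that $w=0$. Put $Z=t\cdot x$ and $\zeta=(\ov z,-th(z))$ in (\ref{model}). Then $Q=0$, and so
$$0=\ov c\,(-th(z))^k+\beta t^k+O(t^{k+1}).$$
Comparing the real parts of the coefficients of $t^k$ gives (\ref{pc}) again.

\medskip
We have verified (\ref{pa})--(\ref{pc}), and $\gamma=0$ if $k=1$. Theorem \ref{tech} now yields (\ref{bound}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Suppose that a finite map is not transversal at some point. If it is transversally flat there, then (A) and Krull's height theorem give $\nu\ge n$, and (2) fails. If it is not, then (2) fails by (B).

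Conversely, suppose that (2) fails. If $\nu\le n-1$, take Example \ref{exB}, and add to $\rho'$ the squared moduli of new variables until the dimension is $N$. If $\nu\ge n$, start from the example with signature $n-1$ in $\C^{2n-1}$, and add squared moduli with the appropriate signs. In both cases the new components of $F$ are zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{same}]
If $a(0)\ne0$, then $g_w(0)\neq0$, and $H$ pulls back under $f_z(0)$ to $a(0)h$. So $dF(0)$ is injective. If $a(0)=0$, then (B) is excluded by $\nu=\ell$. By (A), the germ $F^{-1}(0)$ is defined by at most $\ell$ formal equations, and so has dimension at least $n-\ell$.
\end{proof}

\section{An application of positivity}

In this section we prove the statement about the truncated model that was used above.

\begin{thm}\label{tech}
Let $h$ be a nondegenerate Hermitian form of signature $\ell$ on $\C^{n-1}$. Let $H$ be a Hermitian form on $\C^{N-1}$ with nullity $e_0$ that satisfies (\ref{nonpos}) for some $\nu\le n-2$. Let $K\subset\C^{N-1}$ be a subspace of dimension $s$, let $X\subset\C^n$ be an irreducible weighted cone with $\dim X\ge n-s$, and let $\Phi:\C^n\to\C^{N-1}$ be a weighted homogeneous polynomial map of degree $k\ge1$. Assume (\ref{pa}), (\ref{pb}) and (\ref{pc}) for a linear map $L$ and a real number $\gamma$, with $\gamma=0$ if $k=1$. Then (\ref{bound}) holds.
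\end{thm}

\begin{proof}
By (\ref{pa}) and (\ref{nonpos}), $s\le\nu$. The form $H$ and the map $L$ descend to $W=K^\perp/K$, and we regard $\Phi|_X$ as a map into $W$. By (\ref{nonpos}), a subspace of $W$ on which $H\le0$ has dimension at most $\nu-s$. Hence $H$ is positive definite on some subspace $W_+\subset W$ of codimension at most $\nu-s$. Put $\beta(x)=H(\Phi(x),\Phi(x))$.

\medskip
{\bf Step I. A positive subcone.} Let $Y$ be an irreducible component of $\{x\in X:\Phi(x)\in W_+\}$. It is a weighted cone with
$$\dim Y\ge n-\nu\ge2 .$$
On $Y$, the function $\beta$ is the squared norm of a holomorphic map. So $\beta\ge0$ on $Y$, and by (\ref{pb}), $\beta>0$ at the points of $Y$ where $z\ne0$.

The cone $Y\cap\{w=0\}$ has positive dimension. At each of its nonzero points, $\gamma h(z)^k=\beta>0$. We conclude that $\gamma\neq0$, that $k\ge2$, and that
\begin{equation}\label{nonnull}
h(z)\neq0\quad\text{at every nonzero point of }Y\cap\{w=0\}.
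\end{equation}
Since $k\geq2$, the polynomial $T_k$ changes sign both on $(0,\infty)$ and on $(-\infty,0)$, for instance at $\pm\cos\frac{\pi}{2k}$.

\medskip
{\bf Step II. The signature.} Suppose that $\nu\le\ell$. Let $P_\pm\subset\C^{n-1}$ be subspaces of dimension $\ell$ on which $\pm h$ is positive definite. Since
$$\dim Y+(\ell+1)-n\ge1,$$
the cone $Y$ meets each of $P_\pm\times\C$ in a nonzero point. Thus $h(z)$ takes a value $\ge0$ and a value $\le0$ on the connected set $Y\setminus\{0\}$. It therefore vanishes at some point of this set, and $w\ne0$ at that point by (\ref{nonnull}).

It follows that $Y^*=Y\setminus\{w=0\}$ is connected and dense in $Y$. The continuous function $\delta=h(z)/(2|w|)$ takes the value $0$ on $Y^*$. By (\ref{nonnull}), it is unbounded near a nonzero point of $Y\cap\{w=0\}$. So its range contains $[0,\infty)$ or $(-\infty,0]$. But
$$2\gamma|w|^kT_k(\delta)=\beta\ge0\qquad\text{on }Y^*,$$
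while $T_k$ changes sign on both half-lines. This contradiction proves that $\nu>\ell$.

\medskip
{\bf Step III. The dimension.} Put $A(j)=2j+\binom{n-j+1}{2}$. We have $A(j)-A(j+1)=n-j-2\ge0$ for $j\le n-2$. Let $V\subset W$ be the span of $\Phi(X)$. Since $\dim K^\perp\le N-1-s+e_0$,
\begin{equation}\label{count}
N+e_0\ge 1+2s+\dim V .
\end{equation}
Let $X'\subset\C^{n-1}$ be the closure of the projection of $X$ to the $z$-space. It is an irreducible cone of dimension $d\ge n-s-1\ge1$. By (\ref{pb}), $\dim L(V)$ is the dimension of the space of forms of degree $k$ restricted to $X'$. There are $d$ linear forms that are algebraically independent on $X'$, so
$$\dim L(V)\ge\binom{d+k-1}{k}\ge\binom{d+1}{2}.$$

{\bf Case (1):} $d\ge n-s$. Then (\ref{count}) gives $N+e_0>A(s)\ge A(\nu)$.

\medskip
{\bf Case (2):} $d=n-s-1$. Then $X$ is contained in the irreducible variety $X'\times\C$ and has the same dimension, so $X=X'\times\C$. By (\ref{nonnull}), there is $z\in X'$ with $h(z)\ne0$. By (\ref{pc}), the function $w\mapsto\beta(z,w)$ takes both signs. This has two consequences. First, $W$ contains a negative vector, so $s+1\le\nu$. Second, $\Phi(z,w)-\Phi(z,0)$ is a nonzero element of $V$ for some $w$, and it lies in the kernel of $L$ by (\ref{pb}). Hence $\dim V\ge\binom{n-s}{2}+1$, and (\ref{count}) gives
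$$N+e_0\ge 2s+2+\binom{n-s}{2}=A(s+1)\ge A(\nu).$$
This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{degen}}

We begin with two lemmas. The first uses the fact, basic to \cite{HY}, that the sign of the Levi form survives truncation.

\begin{lem}\label{disc}
Let $r$ be a smooth defining function of a real hypersurface through $0\in\C^m$ whose Levi form is nonpositive near $0$. Let $\phi:(\C,0)\to(\C^m,0)$ be holomorphic, and suppose that $r\circ\phi$ vanishes to finite order $\mu$. Then the part $r^0$ of degree $\mu$ in the Taylor series of $r\circ\phi$ is negative on an open sector of opening at least $\pi/\mu$.
\end{lem}

\begin{proof}
Compare a point near $0$ with the nearest point of $\{r=0\}$, and split a vector $\xi$ into its complex tangential and normal parts there. This gives
$$\sum r_{i\ov j}\,\xi_i\ov{\xi_j}\le C\big(|r||\xi|^2+|\partial r(\xi)||\xi|\big).$$
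With $\xi=\phi'(t)$ we obtain $\Delta(r\circ\phi)\le C'|t|^{\mu-1}$. Since $\Delta r^0$ is homogeneous of degree $\mu-2$, it follows that $\Delta r^0\le0$.

Write $r^0=|t|^\mu\psi(\theta)$ with $\theta=\arg t$. Then $\psi''+\mu^2\psi\le0$. Integration over the circle shows that $\psi$ is negative somewhere. If it is negative everywhere, we are done. Otherwise, let $(\theta_0,\theta_0+l)$ be a maximal interval on which $\psi<0$, and put $\omega=\sin(\pi(\theta-\theta_0)/l)$. Integrating by parts over this interval, we get
$$0\ge\int(\psi''+\mu^2\psi)\,\omega=\Big(\mu^2-\frac{\pi^2}{l^2}\Big)\int\psi\,\omega .$$
Hence $l\ge\pi/\mu$.
\end{proof}

\begin{lem}\label{sign}
Let $V$ be an irreducible analytic germ at $0$ of dimension $m\ge2$, and let $G$ be a finite holomorphic map on $V$ with $G(0)=0$. Let $g$ be a component of $G$ and let $\epsilon>0$. Suppose that $r$ is a continuous real function on $V$ with no zeros in $\{2\re g+\epsilon|G|^2>0\}$. Then, near $0$, the function $r$ has constant sign on
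$$V^+=\{\re g>0\}\cup\big(\{g=0\}\setminus\{0\}\big).$$
\end{lem}

\begin{proof}
If $g\equiv0$, this holds because $V\setminus\{0\}$ is connected. Otherwise, choose $m-1$ linear combinations of the components of $G$ that, together with $g$, form a finite map $\pi$. After shrinking, $\pi:V\to B$ is a branched covering of a product $B=\{|t|<\delta_1\}\times\{|\xi|<\delta_2\}\subset\C\times\C^{m-1}$, with $t\circ\pi=g$ and $\pi^{-1}(0)=\{0\}$. For small $\epsilon'>0$, the function $r$ has no zeros over the connected open set
$$U=\{(t,\xi)\in B:2\re t+\epsilon'|\xi|^2>0\}.$$
Moreover, $V^+\subset\pi^{-1}(U)$.

Choose a linear function $\lambda$ that separates the points of a generic fiber of $\pi$, and put $P(y,T)=\prod_{\pi(x)=y}(T-\lambda(x))$. Over $U$, split the product according to the sign of $r(x)$. This gives $P=P_+P_-$, where $P_\pm$ are monic in $T$. Their coefficients are bounded and holomorphic off the branch locus, and hence holomorphic on $U$. For small $\delta$, the set $U$ contains the Hartogs figure
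$$\{|t|<\delta,\ \delta_2/2<|\xi|<\delta_2\}\cup\{|t|<\delta,\ \re t>0,\ |\xi|<\delta_2\}.$$
So the factorization extends to a neighborhood of $0$.

Since $V$ is irreducible, one of the functions $P_\pm(\pi,\lambda)$ vanishes identically on $V$ near $0$. That factor has as many distinct roots as a generic fiber has points, so the other factor has degree zero. Thus $r$ has one sign on a dense subset of $\pi^{-1}(U)$, and hence on all of it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degen}(1)]
Suppose that $a(0)=0$. Choose the sign of $\rho'$ so that $e_-\le e_+$, and replace $\rho'$ by $\rho'+C\rho'^2$ with $C$ large. After a holomorphic change of coordinates, there is a linear subspace $\Sigma\subset\C^N$ of codimension $\nu$, containing the $w'$-axis, such that
$$\rho'|_\Sigma=2\re w'+(\text{a positive definite Hermitian form})+O(3).$$
Let $V$ be an irreducible component of $F^{-1}(\Sigma)$ at $0$. Then $\dim V\ge n-\nu\ge2$. Put $u=\rho'\circ F$ and $g=w'\circ F$. On $V$ we have $u\ge2\re g+\epsilon|F|^2$ for some $\epsilon>0$. Since $u=a\rho$, Lemma \ref{sign} shows that $\rho$ has constant sign on $V^+$ near $0$. Replacing $\rho$ by $-\rho$ and exchanging $\Pi_\pm$ if necessary, we may assume that $\rho>0$ there.

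The set $V\cap\Pi_-$ has dimension at least $1$, so it contains a nonconstant holomorphic disc $\phi$ with $\phi(0)=0$. Let $j\le\infty$ be the order of $g\circ\phi$, and let $i$ be the order of $F\circ\phi$, which is finite because $F$ is finite. By the form of $\rho'|_\Sigma$, the order of $u\circ\phi$ is $\min(j,2i)$. Since $a(0)=0$, the order $\mu$ of $\rho\circ\phi$ is finite and smaller than $j$.

By Lemma \ref{disc}, the lowest part of $\rho\circ\phi$ is negative on a sector of opening at least $\pi/\mu$. If $j<\infty$, then $\pi/\mu>\pi/j$, so this sector contains a ray on which the lowest part of $\re(g\circ\phi)$ is positive. If $j=\infty$, take any ray in the sector. For small $t\neq0$ on the chosen ray, $\phi(t)\in V^+$ and $\rho(\phi(t))<0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degen}(2)]
We use the notation of \S3. Suppose that $a(0)=0$. Choose a prime $\fp\subset S$ of height two that contains $a$ and $\rho$, and let $\mathbb K$ be the fraction field of $S/\fp$. Differentiating $u=a\rho$, we obtain over $\mathbb K$
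$$u_Z=0,\qquad u_\zeta=0,\qquad u_{Z\zeta}=a_Z\otimes\rho_\zeta+\rho_Z\otimes a_\zeta .$$
The first two equations say that the Jacobians $F_Z$ and $\ov F_\zeta$ take values in the hyperplanes $\ker\rho'_{Z'}$ and $\ker\rho'_{\zeta'}$ of $\mathbb K^N$. The matrix $\rho'_{Z'\zeta'}$ pairs these hyperplanes with rank at least $N-1-e_0$, since a minor of that size is a unit of $S$. This pairing pulls back to $u_{Z\zeta}$. So if $F_Z$ and $\ov F_\zeta$ are injective on subspaces $U,U'\subset\mathbb K^n$, then
\begin{equation}\label{rank}
\operatorname{rank}u_{Z\zeta}|_{U\times U'}\ge\dim U+\dim U'-(N-1+e_0)\ge\dim U+\dim U'-(2n-3).
\end{equation}
As $u_{Z\zeta}$ has rank at most $2$, the two Jacobians cannot both have rank $n$ over $\mathbb K$. By symmetry, assume that $F_Z$ does not.

Since $F$ is finite, some $n\times n$ minor of $F_Z$ is nonzero in $R$. One of its irreducible factors $q(Z)$ lies in $\fp$. The ring $S/(\rho,q)=(R/q)[[\chi]]$ is a domain, so $\fp=(\rho,q)$. Let $U=\ker q_Z$, which has dimension $n-1$. Then $F_Z$ is injective on $U$. Indeed, a vector in $\ker q_Z\cap\ker F_Z$, over the fraction field of $R/q$, defines a derivation of $R/q$ that vanishes on the image of $\C[[Z']]$. As $R/q$ is finite over that image, the derivation is zero.

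Write $a=a'\rho+a''q$. On $U\times\mathbb K^n$ we have $u_{Z\zeta}=2a'\rho_Z\otimes\rho_\zeta$, which has rank at most $1$. By (\ref{rank}), $\ov F_\zeta$ cannot have rank $n$ either. As before, $\fp=(\rho,q')$ for an irreducible series $q'(\zeta)$, and $\ov F_\zeta$ is injective on the $(n-1)$-dimensional space $U'=\ker q'_\zeta$.

Write $q'=A\rho+Bq$. Differentiating in $\zeta$ gives $q'_\zeta=A\rho_\zeta$, so $A\ne0$ in $\mathbb K$. Differentiating in $Z$ gives $A\rho_Z+Bq_Z=0$, so $\rho_Z$ vanishes on $U$. Hence $u_{Z\zeta}=0$ on $U\times U'$, whereas (\ref{rank}) says that its rank there is at least $1$. This contradiction completes the proof.
\end{proof}

\end{document}
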